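\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Standing Assumption}
\numberwithin{equation}{section}

\newcommand{\atrs}{\mathbf{ATR_0^{\operatorname{set}}}}
\newcommand{\rca}{\mathbf{RCA_0}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ordi}{\operatorname{Ord}}
\newcommand{\lft}{<_{\operatorname{left}}}
\newcommand{\res}{\!\restriction\!}

\title[The Bachmann-Howard Principle and Leftmost Paths]{The Bachmann-Howard Principle\\ and Leftmost Paths}
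\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of A.~Freund states that $\Pi^1_1$-comprehension holds if and only if every dilator has a well-founded Bachmann-Howard fixed point. Its proof is based on an ordinal analysis of Kripke-Platek set theory. We give a short proof that uses no proof theory. To each infinite tree $T$ we assign a functor $D^T$, which is a dilator if $T$ has no leftmost path. An induction over the natural numbers shows that the Kleene-Brouwer order on $T$ embeds into every Bachmann-Howard fixed point of $D^T$. Hence well-founded fixed points yield leftmost paths, and these yield $\Pi^1_1$-comprehension. For the converse we obtain fixed points from a greedy enumeration.
\end{abstract}

\maketitle

\section{Introduction}

Many set existence axioms can be recast as assertions that some operation on linear orders preserves well-foundedness. Arithmetical comprehension, for instance, corresponds to exponentiation~\cite{girard87}. The axiom of $\Pi^1_1$-comprehension is too complex for a characterization of this kind. Rathjen~\cite{rathjen-atr} and Montalb\'an~\cite{montalban} conjectured that it can be captured one type level higher, by a principle that takes operations on well-orders as its input. Their conjecture was confirmed by Freund~\cite{freund-equivalence}. The purpose of the present paper is to give an elementary proof of his theorem.

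We first recall the notions involved. Linear orders form a category, with order embeddings as morphisms. By $[X]^{<\omega}$ we denote the set of finite subsets of~$X$, on which functions act by taking images. The following concept is due to Girard~\cite{girard-pi2}; we use the formulation and terminology of~\cite{freund-equivalence}.

\begin{definition}\label{def:dilator}
A prae-dilator is a functor $D$ from linear orders to linear orders, equipped with a natural family of functions $\supp_X:D_X\to[X]^{<\omega}$, such that each $\sigma\in D_X$ is a value of $D_\iota$ for the inclusion $\iota:\supp_X(\sigma)\hookrightarrow X$. It is a dilator if $D_X$ is a well-order whenever $X$ is one.
\end{definition}

In general $D_X$ is too large to embed into a well-order $X$. Freund asks for a map into $X$ that respects those inequalities in which the smaller element has small support:

\begin{definition}\label{def:collapse}
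A linear order $X$ is a Bachmann-Howard fixed point of a prae-dilator $D$ if there is a function $\vartheta:D_X\to X$, called a Bachmann-Howard collapse, such that all $\sigma,\tau\in D_X$ satisfy the following:
\begin{enumerate}[label=(\roman*)]
\item If $\sigma<\tau$ and if $x<\vartheta(\tau)$ for all $x\in\supp_X(\sigma)$, then $\vartheta(\sigma)<\vartheta(\tau)$.
\item We have $x<\vartheta(\sigma)$ for all $x\in\supp_X(\sigma)$.
\end{enumerate}
\end{definition}

Our base theory and conventions are those of~\cite{freund-equivalence}. Thus we work in Simpson's set theory $\atrs$ (see~\cite{simpson82,simpson09}), which includes axiom beta and the axiom of countability. It has symbols for the primitive recursive set functions~\cite{jensen-karp} and proves separation and induction for primitive recursive properties. An admissible set is a transitive model of Kripke-Platek set theory that contains~$\omega$. Prae-dilators are given by primitive recursive set functions with set parameters. A single parametrized family is enough to express statement~(iii) below (see~\cite[Proposition~2.10]{freund-computable}), but this will play no role: we derive~(iii) for an arbitrary family, and we apply it to one explicit family. The result to be proved is the main theorem of~\cite{freund-equivalence}:

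\begin{mainthm}
Over $\atrs$, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Pi^1_1$-comprehension holds.
\item Each set is an element of some admissible set.
\item Each dilator has a well-founded Bachmann-Howard fixed point (the abstract Bachmann-Howard principle).
\end{enumerate}
\end{mainthm}

The equivalence of (i) and (ii) is classical, and Freund quotes it. We quote one half of it, as item~(A) in the following list of the external results that we need. None of them involves dilators.
\begin{enumerate}[label=(\Alph*)]
\item Over $\atrs$, $\Pi^1_1$-comprehension implies that each set is an element of an admissible set (J\"ager~\cite[Section~7]{jaeger-admissibles}; see~\cite[Proposition~1.4.12]{freund-thesis} for this base theory).
\item An admissible set $\mathbb A$ satisfies $\Sigma$-collection and allows definitions by $\Sigma$-recursion~\cite[Sections~I.4 and~I.6]{barwise}. It is closed under each primitive recursive set function with parameters in~$\mathbb A$, and the restriction of such a function to $\mathbb A$ is $\Sigma$-definable over~$\mathbb A$ (see~\cite{jensen-karp}).
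\item Over $\rca$, $\Pi^1_1$-comprehension is equivalent to the statement that the set $\{n\,|\,T_n\text{ has a path}\}$ exists for each sequence of trees $T_n\subseteq\omega^{<\omega}$ (see~\cite[Lemma~VI.1.1]{simpson09}).
\end{enumerate}

The difficult part of the theorem is to extract strength from~(iii). In~\cite{freund-equivalence} this takes seven sections. They develop a functorial constructible hierarchy, search trees for models of Kripke-Platek set theory, a notation system with $\varepsilon$-numbers, codes for infinite proofs, cut elimination, operator control and finally the collapsing of proofs. Later work has extended this method~\cite{freund-rathjen}, or has obtained further characterizations of $\Pi^1_1$-comprehension by reduction to Freund's theorem~\cite{afw,apw,freund-computable,frw}. Ordinal analysis is also the basis of the recent related results in~\cite{fkm,jeon}. We are not aware of an earlier proof of the theorem that avoids it.

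Let us describe our argument for (iii)$\Rightarrow$(i). By a result of Marcone~\cite{marcone}, whose short proof we include, it suffices to show that every tree $T\subseteq\omega^{<\omega}$ with a path has a leftmost path. For a linear order $X$ we form the tree $D^T_X$ of finite attempts to build a path through $T$, together with an order preserving labelling of the nodes to the left of this path by elements of~$X$. If $X$ is well-founded, then a successful attempt produces the leftmost path. So if there is no leftmost path, then $D^T$ is a dilator. Now a collapse $\vartheta:D^T_X\to X$ can be used to generate the labels: to label a node $s$, we decorate it with labels that are already known for nodes to its left, and we apply~$\vartheta$. All nodes that contribute to the support lie below $s$ in the Kleene-Brouwer order. For this reason the side condition in Definition~\ref{def:collapse}(i) is exactly the induction hypothesis in a proof that the labelling preserves the order. Thus all of $T$ embeds into $X$, and $X$ is ill-founded as soon as $T$ has a path.

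Several ingredients have precedents. Trees of attempts to build an embedding into~$X$, taken with the Kleene-Brouwer order, are familiar from Normann's proof of Girard's theorem that dilators are $\Pi^1_2$-complete~\cite[Annex~8.E]{girard-book2}. The plan to obtain a dilator from a failed search, and to refute this failure with a collapse, is that of~\cite{freund-equivalence}, where it is credited in part to Rathjen. Our contribution is the choice of the search problem together with the embedding in Theorem~\ref{thm:embedding}, which takes the place of the ordinal analysis.

The paper is organized as follows. In Section~\ref{sect:admissible} we prove (ii)$\Rightarrow$(iii). Section~\ref{sect:search} introduces the functor~$D^T$. In Section~\ref{sect:embedding} we construct the embedding and conclude the proof of Theorem~\ref{thm:main}.

\section{From Admissible Sets to Collapsing Functions}\label{sect:admissible}

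In this section we fix a dilator $D$ and construct the inverse of a collapse, by listing at each ordinal $\alpha$ the least element of $D_\alpha$ that has not been listed yet. The closure argument in Proposition~\ref{prop:stops} is adapted from~\cite[Section~2]{freund-equivalence}. Since our enumeration is primitive recursive, we can dispense with the second recursion theorem that is used there. A related transfinite process, whose termination also yields fixed points, has been studied by Uftring~\cite{uftring}.

For ordinals $\beta\leq\alpha$ and $\sigma\in D_\beta$, we write $\sigma^\alpha\in D_\alpha$ for the image of $\sigma$ under the embedding that is induced by $\beta\hookrightarrow\alpha$. The ordinal $\beta$ will be clear from the context. Functoriality gives $(\sigma^\gamma)^\alpha=\sigma^\alpha$ for $\beta\leq\gamma\leq\alpha$. For $\tau\in D_\alpha$ we have
\begin{equation}\label{eq:range}
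\tau=\sigma^\alpha\text{ for some }\sigma\in D_\beta\quad\Leftrightarrow\quad\supp_\alpha(\tau)\subseteq\beta.
\end{equation}
Here $\Rightarrow$ holds by naturality, and $\Leftarrow$ holds because the inclusion of $\supp_\alpha(\tau)$ into~$\alpha$ factors through~$\beta$.

\begin{definition}
By recursion on the ordinal $\alpha$ we put
\begin{equation*}
U_\alpha=\{(e_\beta)^\alpha\,|\,\beta<\alpha\}\subseteq D_\alpha\qquad\text{and}\qquad e_\alpha=\min(D_\alpha\setminus U_\alpha).
\end{equation*}
If we reach an $\alpha$ with $U_\alpha=D_\alpha$, then we say that the enumeration stops at $\alpha$. All values that remain undefined in this case are set to $\emptyset$ and will not be used.
\end{definition}

The minimum exists before the enumeration stops, because $D_\alpha$ is a well-order. It can be singled out by a bounded formula, so that $\alpha\mapsto e_\alpha$ and $\alpha\mapsto U_\alpha$ are primitive recursive in the parameters of~$D$. Up to the stopping point, $\sigma\in U_\beta$ implies $\sigma^\alpha\in U_\alpha$ for~$\beta\leq\alpha$.

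\begin{lemma}\label{lem:stop-fixed}
If the enumeration stops at $\alpha$, then $\alpha$ is a Bachmann-Howard fixed point of~$D$.
\end{lemma}
\begin{proof}
For $\sigma\in D_\alpha=U_\alpha$, let $\vartheta(\sigma)$ be the least $\beta<\alpha$ with $\sigma=(e_\beta)^\alpha$. Condition~(ii) of Definition~\ref{def:collapse} follows from~\eqref{eq:range}. For condition~(i) we assume $\sigma<\tau$ and $\supp_\alpha(\sigma)\subseteq\gamma$, where $\gamma=\vartheta(\tau)$. By~\eqref{eq:range} we have $\sigma=\rho^\alpha$ for some $\rho\in D_\gamma$. From $\rho^\alpha<\tau=(e_\gamma)^\alpha$ we get $\rho<e_\gamma$ and thus $\rho\in U_\gamma$. Hence $\sigma=(e_\beta)^\alpha$ holds for some $\beta<\gamma$, which yields $\vartheta(\sigma)<\vartheta(\tau)$.
\end{proof}

It remains to bound the length of the enumeration:

\begin{proposition}\label{prop:stops}
Let $\mathbb A$ be an admissible set that contains the parameters of $D$, and put $\kappa=\mathbb A\cap\ordi$. The enumeration stops at some $\alpha\leq\kappa$.
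\end{proposition}
\begin{proof}
Assume that it does not. Since $\kappa$ is a limit and supports are finite, \eqref{eq:range} allows us to write $e_\kappa=\tau^\kappa$ with $\tau\in D_\delta$ and $\delta<\kappa$. For $\delta\leq\beta<\gamma<\kappa$ we say that $\gamma$ covers $\beta$ if
\begin{equation*}
\sigma^\gamma\in U_\gamma\qquad\text{for all $\sigma\in D_\beta$ with $\sigma<\tau^\beta$}.
\end{equation*}
This relation is primitive recursive. We claim that each $\beta$ with $\delta\leq\beta<\kappa$ is covered by some $\gamma<\kappa$. Indeed, $\sigma<\tau^\beta$ implies $\sigma^\kappa<e_\kappa$, so that we have $\sigma^\kappa=(e_\xi)^\kappa$ for some $\xi<\kappa$. Then $\sigma^\gamma=(e_\xi)^\gamma\in U_\gamma$ holds for all $\gamma<\kappa$ above $\beta$ and~$\xi$. In view of~(B), the relevant $\sigma$ form a set in~$\mathbb A$, and $\Sigma$-collection provides one $\gamma<\kappa$ that works for all of them.

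The map that sends $\beta$ to the least ordinal that covers it is $\Sigma$-definable over~$\mathbb A$. By $\Sigma$-recursion and $\omega\in\mathbb A$, there is a sequence $\delta=\beta_0<\beta_1<\dots$ in $\mathbb A$ such that $\beta_{n+1}$ covers~$\beta_n$. Let $\lambda<\kappa$ be its supremum. By~\eqref{eq:range}, each element of $D_\lambda$ below $\tau^\lambda$ has the form $\sigma^\lambda$ with $\sigma\in D_{\beta_n}$ and $\sigma<\tau^{\beta_n}$ for some $n$. It therefore lies in~$U_\lambda$. On the other hand, $\tau^\kappa\notin U_\kappa$ implies $\tau^\lambda\notin U_\lambda$. Hence we have $e_\lambda=\tau^\lambda$. This gives $e_\kappa=(e_\lambda)^\kappa\in U_\kappa$, against the definition of~$e_\kappa$.
\end{proof}

If we apply the two results to an admissible set that contains the tuple of parameters of $D$, then we obtain the following:

\begin{theorem}\label{thm:admissible-bh}
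If each set is an element of an admissible set, then each dilator has a well-founded Bachmann-Howard fixed point.
\end{theorem}

\section{A Search Tree for Leftmost Paths}\label{sect:search}

In this section we turn a tree without a leftmost path into a dilator. We begin with some terminology. Let $Y$ be a linear order, and let $s,t$ be finite or infinite sequences in~$Y$. We say that $s$ is to the left of $t$, and write $s\lft t$, if there is a position $k$ in both domains with $s\res k=t\res k$ and $s(k)<t(k)$. The Kleene-Brouwer order is the linear order on $Y^{<\omega}$ that is given by
\begin{equation*}
s\prec t\quad:\Leftrightarrow\quad s\lft t\text{ or $s$ properly extends $t$}.
\end{equation*}
A tree is a subset of $Y^{<\omega}$ that is closed under initial segments. A path is a function $p:\omega\to Y$ such that all $p\res n$ lie in the tree. It is leftmost if no path $q$ satisfies $q\lft p$. We recall a standard fact with its proof.

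\begin{lemma}\label{lem:KB}
If $Y$ is a well-order and the tree $S\subseteq Y^{<\omega}$ has no path, then $(S,\prec)$ is a well-order.
\end{lemma}
\begin{proof}
Suppose that $Z\subseteq S$ is non-empty and has no minimum. We define $p$ by recursion, such that some element of $Z$ extends or equals $p\res n$ while no element of $Z$ is to the left of $p\res n$. Given this for $n$, some element of $Z$ extends $p\res n$ properly, since $p\res n$ would be the minimum of $Z$ otherwise. Let $p(n)$ be the least value that such an extension takes at position~$n$. This preserves both properties, and $p$ is a path of~$S$.
\end{proof}

\begin{assumption}\label{ass:tree}
Up to and including Theorem~\ref{thm:embedding}, we fix an infinite tree $T\subseteq\omega^{<\omega}$ and a repetition-free enumeration $T=\{t_i\,|\,i\in\omega\}$ with $\len(t_i)\leq i$.
\end{assumption}

Every infinite tree on $\omega$ has such an enumeration: list the nodes by increasing code, for a coding in which proper initial segments receive smaller numbers. The bound on $\len(t_i)$ ensures that we have
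\begin{equation}\label{eq:local}
t_i\lft s\quad\Leftrightarrow\quad t_i\lft s\res i
\end{equation}
for any finite or infinite sequence $s$ of natural numbers that has length at least~$i$.

Given a linear order $X$, let $1+X$ be its extension by a new least element~$\star$. We order $\omega\times(1+X)$ lexicographically, comparing first components first. This is a well-order if $X$ is one. In the following definition, $x_i$ should be read as a label for the node~$t_i$, where $\star$ indicates that no label is required.

\begin{definition}\label{def:DT}
The set $D^T_X$ consists of the sequences
\begin{equation*}
\sigma=\big\langle(s(0),x_0),\dots,(s(n-1),x_{n-1})\big\rangle
\end{equation*}
in $\omega\times(1+X)$ such that $s=\langle s(0),\dots,s(n-1)\rangle$ lies in $T$ and all $i,j<n$ satisfy the following:
\begin{enumerate}[label=(\alph*)]
\item We have $x_i\in X$ if and only if $t_i\lft s$.
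\item If $x_i,x_j\in X$ and $t_i\prec t_j$, then $x_i<x_j$.
\end{enumerate}
We equip $D^T_X$ with the Kleene-Brouwer order and put
\begin{equation*}
\supp_X(\sigma)=\{x_0,\dots,x_{n-1}\}\cap X.
\end{equation*}
For an embedding $f:X\to Y$, we obtain $D^T_f(\sigma)$ by replacing each $x_i\in X$ by $f(x_i)$.
\end{definition}

These constructions are primitive recursive, with $T$ and its enumeration as parameters. By~\eqref{eq:local} the set $D^T_X$ is closed under initial segments, so that it is a tree.

\begin{proposition}\label{prop:dilator}
The given data form a prae-dilator $D^T$. If $T$ has no leftmost path, then $D^T$ is a dilator.
\end{proposition}
\begin{proof}
An embedding $f:X\to Y$ induces an embedding of $\omega\times(1+X)$ into $\omega\times(1+Y)$. Applying the latter to each entry of a sequence preserves (a), (b) and the Kleene-Brouwer order. So $D^T_f$ embeds $D^T_X$ into~$D^T_Y$. Functoriality and the naturality of supports are immediate. Any $\sigma\in D^T_X$ lies in $D^T_a$ for $a=\supp_X(\sigma)$, and the map induced by $a\hookrightarrow X$ sends it to itself. Thus $D^T$ is a prae-dilator.

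Now assume that $X$ is a well-order while $D^T_X$ is not. By Lemma~\ref{lem:KB} the tree $D^T_X$ has a path $i\mapsto(p(i),x_i)$. Then $p$ is a path of~$T$. By~(a) and~\eqref{eq:local} we have $x_i\in X$ precisely when $t_i\lft p$. By~(b) the map $t_i\mapsto x_i$ embeds $(\{t\in T\,|\,t\lft p\},\prec)$ into~$X$. If $T$ had a path $q\lft p$, then the nodes $q\res m$ for large $m$ would form an infinite descending sequence in the domain of this embedding. As $X$ is well-founded, $p$ must be a leftmost path.
\end{proof}

\section{From Collapsing Functions to \texorpdfstring{$\Pi^1_1$}{Pi-1-1}-Comprehension}\label{sect:embedding}

The following result is the core of our proof. Note that it makes no assumption about well-foundedness.

\begin{theorem}\label{thm:embedding}
The order $(T,\prec)$ embeds into any Bachmann-Howard fixed point of~$D^T$.
\end{theorem}
\begin{proof}
Let $\vartheta:D^T_X\to X$ be a Bachmann-Howard collapse. By recursion we construct $y_0,y_1,\ldots\in X$ such that the following holds for each $n$:
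\begin{equation}\tag{$E_n$}
t_i\prec t_j\quad\Rightarrow\quad y_i<y_j\qquad\text{for all $i,j<n$}.
\end{equation}
Then $t_i\mapsto y_i$ is the desired embedding.

Assume that $y_0,\dots,y_{n-1}$ have been constructed and satisfy~$(E_n)$. For a node $s\in T$ of length $m\leq n$ we put
\begin{equation*}
[s]=\big\langle(s(0),x_0),\dots,(s(m-1),x_{m-1})\big\rangle\quad\text{with}\quad x_k=\begin{cases}y_k&\text{if $t_k\lft s$},\\ \star&\text{otherwise}.\end{cases}
\end{equation*}
Condition~(a) of Definition~\ref{def:DT} holds by construction, and (b) follows from~$(E_n)$. So we have $[s]\in D^T_X$. In view of $\len(t_n)\leq n$ we may set
\begin{equation*}
y_n=\vartheta([t_n]).
\end{equation*}
As $[s]$ does not depend on the stage $n\geq\len(s)$, we have $y_i=\vartheta([t_i])$ for all $i\leq n$.

Next we observe that nodes $s,s'\in T$ of length at most $n$ satisfy
\begin{equation}\label{eq:monotone}
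s\prec s'\quad\Rightarrow\quad[s]\prec[s'].
\end{equation}
Indeed, \eqref{eq:local} shows that the entry of $[s]$ at position $k$ is determined by $s\res(k+1)$. So if $s$ properly extends $s'$, then $[s]$ properly extends~$[s']$. If we have $s\res k=s'\res k$ and $s(k)<s'(k)$, then $[s]$ and $[s']$ agree below position $k$, and at this position the entry of $[s]$ has the smaller first component.

To establish $(E_{n+1})$ we fix $j\leq n$ and argue by induction on $i\leq n$. Assume $t_i\prec t_j$. Any element of $\supp_X([t_i])$ has the form $y_k$ with $k<\len(t_i)\leq i$ and $t_k\lft t_i$. We get $t_k\prec t_i\prec t_j$, so that the induction hypothesis yields
\begin{equation*}
y_k<y_j=\vartheta([t_j]).
\end{equation*}
By~\eqref{eq:monotone} we also have $[t_i]\prec[t_j]$. Now Definition~\ref{def:collapse}(i) gives
\begin{equation*}
y_i=\vartheta([t_i])<\vartheta([t_j])=y_j,
\end{equation*}
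as required.
\end{proof}

The construction of the $y_n$ is a primitive recursion over $\omega$ with set parameters, and both inductions concern primitive recursive properties. So the proof is available in $\atrs$. We now let the tree $T$ vary.

\begin{corollary}\label{cor:leftmost}
The abstract Bachmann-Howard principle implies that each tree $T\subseteq\omega^{<\omega}$ with a path has a leftmost path.
\end{corollary}
\begin{proof}
Suppose that $T$ has a path $p$ but no leftmost one. As $T$ is infinite, we can enumerate it as in Assumption~\ref{ass:tree}. By Proposition~\ref{prop:dilator} we know that $D^T$ is a dilator, so that it has a well-founded Bachmann-Howard fixed point~$X$. Theorem~\ref{thm:embedding} embeds $(T,\prec)$ into~$X$. This is impossible, since we have $p\res(n+1)\prec p\res n$ for all~$n$.
\end{proof}

The last ingredient is due to Marcone~\cite{marcone}:

\begin{lemma}\label{lem:marcone}
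If each tree $T\subseteq\omega^{<\omega}$ with a path has a leftmost path, then $\Pi^1_1$-comprehension holds.
\end{lemma}
\begin{proof}
We use~(C). Consider trees $T_n\subseteq\omega^{<\omega}$, and let $\pi:\omega\times\omega\to\omega$ be Cantor's pairing bijection, which is strictly increasing in each argument. Let $T$ be the tree of all $s\in\omega^{<\omega}$ with
\begin{equation*}
\pi(n,k)<\len(s)\text{ and }s(\pi(n,0))=0\quad\Rightarrow\quad\langle s(\pi(n,1)),\dots,s(\pi(n,k))\rangle\in T_n
\end{equation*}
for all $n$ and~$k$. A function $p$ is a path of $T$ precisely if $k\mapsto p(\pi(n,k+1))$ is a path of $T_n$ for each $n$ with $p(\pi(n,0))=0$. The constant function with value $1$ has this property. So $T$ has a leftmost path~$p$. It suffices to show
\begin{equation*}
\{n\,|\,T_n\text{ has a path}\}=\{n\,|\,p(\pi(n,0))=0\},
\end{equation*}
since the set on the right exists. The inclusion $\supseteq$ is clear. For the converse, suppose that $T_n$ has a path $r$ while $p(\pi(n,0))>0$. Define $q$ by $q(\pi(n,0))=0$ and $q(\pi(n,k+1))=r(k)$, letting it agree with $p$ on all other arguments. Then $q$ is a path of $T$ with $q\lft p$, which contradicts the choice of~$p$.
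\end{proof}

We can now close the cycle of implications.

\begin{theorem}\label{thm:main}
Over $\atrs$, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Pi^1_1$-comprehension holds.
\item Each set is an element of some admissible set.
\item Each dilator has a well-founded Bachmann-Howard fixed point (the abstract Bachmann-Howard principle).
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is the classical result~(A), and (ii)$\Rightarrow$(iii) is Theorem~\ref{thm:admissible-bh}. Corollary~\ref{cor:leftmost} and Lemma~\ref{lem:marcone} together yield (iii)$\Rightarrow$(i).
\end{proof}

\begin{remark}
Condition~(ii) of Definition~\ref{def:collapse} has not been used in the present section. Hence Theorem~\ref{thm:main} remains true if a collapse is only required to satisfy condition~(i).
\end{remark}

\end{document}
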